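\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathcal M_1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\bE}{\mathbf E}
\newcommand{\w}{\mathfrak w}
\newcommand{\lc}[1]{{\prec_{#1}}}
\newcommand{\rc}[1]{{\succ_{#1}}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}

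\begin{document}

\title{Decompositions via weaves and rulings for all Legendrian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $(-1)$-closures of positive braids, the ruling, weave, Deodhar and sheaf decompositions are known to agree. We extend this to every Legendrian link in $\R^3$ with an integer Maslov potential. Each normal ruling determines a Legendrian surface, built from weave moves and diffeomorphic to the ruling surface, whose moduli stack of rank one sheaves is isomorphic over $\Z$ to the piece indexed by the ruling. We also characterize this piece by ruling filtrations, which in general exist only locally. For periodic gradings, we prove that each piece is still the exact image of a filling, and that an isomorphism of moduli is impossible in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
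A normal ruling \cite{Fuchs,CP} cuts the front of a Legendrian link into disks. Henry and Rutherford \cite{HR} showed that normal rulings index a decomposition of the augmentation variety of the Chekanov--Eliashberg dga. Augmentations are equivalent to microlocal rank one sheaves \cite{NRSSZ}. For rainbow closures of positive braids, Shende, Treumann and Zaslow \cite{STZ} decomposed the moduli of these sheaves using filtrations whose graded pieces are supported on ruling disks. They left open how such filtrations interact with normality for other links.

Positive braids carry two further decompositions, one going back to Deodhar \cite{Deodhar} and one given by the simplifying weaves of Casals, Gorsky, Gorsky and Simental \cite{CGGS}. The latter is geometric, since each piece is the moduli space of sheaves on a Legendrian surface \cite{CZ}. Asplund, Capovilla-Searle, Hughes, Leverson, Li and Wu \cite[Theorem 1.1]{ACHLLW} proved that all four decompositions agree over $\mathbb C$ for the $(-1)$-closure of $\beta\Delta$, where $\beta$ is a positive braid with Demazure product $w_0$.

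For general links, the closest result we know is due to Pan and Rutherford \cite{PR}: every graded augmentation over $\Z/2$ is induced by an immersed exact Lagrangian filling. Their theorem treats one augmentation at a time. It does not say which other augmentations the filling induces, or in how many ways. The idea of viewing a ruling as an immersed Lagrangian appears in \cite{Kalman}, and for fronts on a torus in \cite{GHZ}. Li \cite{Li1,Li2} studied the restriction of sheaves to the ends of a cobordism. Embedded cobordisms give open immersions of moduli, and Casals \cite{Casals} showed that decomposable concordances give closed ones.

\subsection{Main results}
Let $D$ be a front diagram of a Legendrian link in $\R^3$ with a $\Z$-valued Maslov potential. Write $\M(D)$ for its moduli stack of microlocal rank one sheaves. When $D$ is nearly plat, the naive augmentation variety $\V(D)$ is isomorphic to a variety $X(D)$ of sequences of flags, and there is a map $X(D)\to\M(D)$ that reaches every isomorphism class. We compare the following decompositions, each indexed by the graded normal rulings of $D$.
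\begin{description}
\item[Ruling decomposition] The decomposition of $\V(D)$ from \cite{HR}.
\item[Deodhar decomposition] The decomposition of $X(D)$ by the position of each flag relative to a fixed differential; see \cref{sec:deodhar}.
\item[Sheaf decomposition] The decomposition of $\M(D)$ by admissible local ruling filtrations, which we introduce in \cref{sec:filtrations}.
\item[Weave decomposition] The decomposition of $\M(D)$ by the Legendrian surfaces that we construct in \cref{sec:construction}.
\end{description}

\begin{theorem}\label{thm:main}
Let $D$ be any front diagram with a $\Z$-valued Maslov potential. For every graded normal ruling $\rho$ there is a simplifying weave $\w_\rho$ that fills $D$, is diffeomorphic to the ruling surface of $\rho$, and has the following properties.
\begin{enumerate}
\item Restriction $\M(\w_\rho)\to\M(D)$ is a locally closed immersion over $\Z$.
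\item Over every field, the images of these immersions partition $\M(D)$. The image for $\rho$ consists of the sheaves with admissible local $\rho$-filtrations.
\item If $D$ is nearly plat, then over every field the preimage of this piece under $\V(D)\cong X(D)\to\M(D)$ is both the ruling piece and the Deodhar piece of $\rho$.
\end{enumerate}
\end{theorem}

Every link has a nearly plat front. The hypothesis appears in (3) because the ruling decomposition of \cite{HR} is stated for such fronts. For $(-1)$-closures of positive braids, $\w_\rho$ is the right simplifying weave of \cite{ACHLLW}; see \cref{rmk:braids}.

\Cref{thm:main} combines \cref{prop:ruling,thm:filtration,thm:weave}. The first of these, comparing the ruling and Deodhar decompositions, is essentially known \cite{Henry,HR,Su}. The other two are the new content. The word ``local'' in (2) cannot be dropped: \cref{ex:trefoil} gives a sheaf on a trefoil with no global ruling filtration.

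\subsection{Outline of the proof of \cref{thm:main}}
On a generic vertical line a sheaf is a sum of interval sheaves, and so it defines a pairing $\pi$ of the strands. As in \cite{CGGS,ACHLLW}, we read the front from left to right and keep the part already read in a reduced form. The role of a reduced braid word is played by a tangle $N_\pi$, made of one half-disk for each pair of $\pi$. The half-disks start stacked vertically and then slide past one another.

The main point is the order in which they are stacked. We choose it so that the interval sheaves have no extensions in the direction that the tangle allows. Then every sheaf on $N_\pi$ induces the pairing $\pi$, which determines the image of the restriction map. The same order makes every cup in the weave have nonnegative degree, which makes the restriction map an immersion.

\subsection{Further results}
An integer Maslov potential exists only when each component has rotation number zero. For $\Z/m$-valued potentials one uses $m$-periodic sheaves. We work over a field, of characteristic two if $m$ is odd.

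\begin{theorem}[{\cref{thm:periodic,prop:sharp}}]
Let $m>0$. For every front $D$ and every $m$-graded normal ruling $\rho$, there is a simplifying weave $\w'_\rho$, diffeomorphic to the ruling surface, such that a rank one sheaf on $D$ extends over $\w'_\rho$ if and only if it lies in the piece of $\rho$. However, the Hopf link has a ruling whose piece is not isomorphic, by restriction, to the moduli stack of any Legendrian filling.
\end{theorem}

Thus \cref{thm:main}(1) holds for all links exactly when $m=0$. We do not know whether, for $m>0$, restriction can always be made injective on isomorphism classes.

\subsection{Organization}
\Cref{sec:background} sets up rulings, weaves and the local description of sheaves. \Cref{sec:decomp} treats the ruling, Deodhar and sheaf decompositions. \Cref{sec:weave} constructs the weave decomposition and compares it with the others. \Cref{sec:periodic} concerns periodic gradings.

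\section{Background on rulings, weaves and sheaves}\label{sec:background}

Gradings take values in $\Z/m$. This section applies to all $m\geq0$.

\subsection{Normal rulings}
We assume that the cusps and crossings of a front have distinct $x$-coordinates, and we number strands from bottom to top. The symbols $\lc k$, $\rc k$ and $\sigma_k$ denote a left cusp, a right cusp and a crossing of strands $k$ and $k+1$. Words are read from left to right. Choose $x_0<\dots<x_r$ cutting $D$ into such elementary tangles $T_1\cdots T_r$. The Maslov potential $\mu$ is larger by one on the upper strand of a cusp. The \emph{degree} of $\sigma_k$ is $\mu_{k+1}-\mu_k$, where the potentials are read on its left.

A \emph{pairing} $\pi$ of the strands on a vertical line is a partition into pairs $E=\{E^-<E^+\}$ with $\mu(E^+)=\mu(E^-)+1$. Put $|E|=\mu(E^-)$. Two pairs are \emph{interlaced} if $A^-<B^-<A^+<B^+$, and in that case $A$ is the \emph{lower} one. Suppose that $k\in A$ and $k+1\in B$ with $A\neq B$. Let $s_k\pi$ be obtained by exchanging these two strands, together with their potentials. We keep the names of the pairs. Then
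\begin{equation}\label{eq:interlace}
\begin{gathered}
\text{$A$ and $B$ are interlaced in exactly one of $\pi$ and $s_k\pi$,}\\
\text{and any other two pairs keep their relative position.}
\end{gathered}
\end{equation}

\begin{definition}
A (graded) \emph{ruling} is a sequence $\rho=(\pi_0,\dots,\pi_r)$ of pairings at $x_0,\dots,x_r$ with the following properties.
\begin{enumerate}
\item If $T_j$ is a cusp, its two strands are paired, and $\pi_{j-1}$ and $\pi_j$ differ only by this pair.
\item If $T_j=\sigma_k$, then $k\in A$ and $k+1\in B$ for distinct pairs of $\pi_{j-1}$. Either $\pi_j=s_k\pi_{j-1}$, or $T_j$ has degree zero and $\pi_j=\pi_{j-1}$. In the second case $T_j$ is a \emph{switch}.
\end{enumerate}
The ruling is \emph{normal} if $A$ and $B$ are not interlaced at any switch. A crossing that is not a switch is a \emph{return} if $A$ and $B$ are interlaced on its left, and a \emph{departure} otherwise.
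\end{definition}

Each pair $E$ traces out two paths from a left cusp to a right cusp. They bound the \emph{ruling disk} $Z_E=\{E^-(x)<z\leq E^+(x)\}$. The \emph{ruling surface} is obtained by joining the closed disks with a half-twisted band at each switch \cite{Kalman}.

\subsection{Weaves}
A \emph{filling} of $D$ is an embedded Legendrian surface in $J^1(\R_x\times\R_t)$ that is the cylinder on $D$ over $t\geq0$, is compact over $t\leq0$, and carries a Maslov potential extending $\mu$. After its end is made conical, it projects to an immersed exact Lagrangian filling \cite[Section 2]{PR}. We describe surfaces by movies of fronts, read from top to bottom as $t$ decreases.

\begin{definition}
A \emph{simplifying weave} is a concatenation of the following Legendrian surfaces.
\begin{enumerate}
\item The trace of a Legendrian isotopy.
\item A \emph{trivalent move} $\sigma_k^2\to\sigma_k$ at crossings of degree zero, modeled on the front $z=\pm\operatorname{Re}w^{3/2}$, $w\in\mathbb C$.
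\item A \emph{cup move} $\sigma_k^2\to1$, modeled on $z=\pm(x^2-t)$. Its \emph{degree} is that of the second crossing.
\item A \emph{disk move}, which caps off an unknot $\lc1\rc1$ lying alone in a vertical strip.
\end{enumerate}
\end{definition}

For positive braids of constant potential, the first three moves give the simplifying weaves of \cite{CGGS}. The cup move is the clasp move of \cite{PR}.

\subsection{Sheaves}
For $m=0$ our coefficients are complexes over any commutative ring $R$. For $m>0$ they are $m$-periodic complexes over a field $R=\kk$, of characteristic two if $m$ is odd. We use the microlocal theory of \cite{KS}; see \cite{RS,JT} for its extension to these coefficients. All operations on sheaves are derived.

Let $B$ be an open interval or rectangle. We place a Legendrian $L\subset J^1B$ in $S^*(B\times\R)$ using covectors with negative $dz$-component. Let $\Sh_L$ be the $\infty$-category of sheaves on $B\times\R$ that vanish for $z\ll0$ and have singular support at infinity in $L$. Crossing a sheet upwards gives a map of stalks. A sheaf has \emph{rank one} if, on each sheet, the cone of this map is an invertible $R$-module placed in homological degree $\mu$. The $\infty$-groupoid of rank one sheaves is $\M(L)(R)$. We use two standard facts.
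\begin{enumerate}
\item[(S1)] Sheaves glue over open covers of $B$, and $\M(L\times I)\simeq\M(L)$ for an interval $I$. Hence concatenation in the $x$- or $t$-direction corresponds to the homotopy fiber product.
\item[(S2)] For the trace of a compactly supported Legendrian isotopy, restriction to each slice is an equivalence \cite[Proposition 3.12]{GKS}. It preserves rank one sheaves \cite[Section 5.1]{STZ}.
\end{enumerate}
For $m=0$, we call $\M(L')\to\M(L)$ a \emph{locally closed immersion} if its homotopy fiber over each $R$-point is a locally closed subscheme of $\Spec R$. Such a map is injective on isomorphism classes and preserves automorphism groups, including the higher ones.

We next describe sheaves on the local pieces, following the diagram descriptions in \cite[Section 3]{STZ} and \cite[Section 5]{CZ}. Each piece is one of two kinds:
\begin{enumerate}
\item[(a)] $\sigma_k$, $\sigma_k^2$, a trivalent move or a cup move;
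\item[(b)] a cusp, an unknot $\lc1\rc1$ or a disk move.
\end{enumerate}
In case (b), continue the two sheets beyond the cusp locus as a single auxiliary sheet. In both cases the sheets are the graphs of locally Lipschitz functions $z_1\leq\dots\leq z_N$ on $B$. The inequalities are strict, except that $z_k=z_{k+1}$ on a closed set $\Gamma$. The components $U$ of $B\setminus\Gamma$ are contractible. Let $P$ be the poset
\[
0<1<\dots<k-1<\{U\}<k+1<\dots<N,
\]
in which distinct components are incomparable. For a diagram $F$ of complexes indexed by $P$, put
\[
Q=\cone(F_{k-1}\to F_{k+1}),\qquad \ell_U=\cone(F_{k-1}\to F_U).
\]

\begin{lemma}\label{lem:local}
Taking stalks identifies $\Sh_L$ with the category of diagrams indexed by $P$ such that $F_0=0$ and:
\begin{enumerate}
\item[(a)] $\ell_U\oplus\ell_{U'}\to Q$ is an isomorphism whenever $U$ and $U'$ are adjacent, in case (a);
\item[(b)] $Q=0$, in case (b).
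\end{enumerate}
This identification is compatible with restriction to slices.
\end{lemma}

\begin{proof}
Put $f_0=-\infty$ and $f_i=z_i$ for $i\neq0,k$. Let $f_U$ equal $z_k$ on $U$ and $z_{k+1}$ elsewhere. Define $p\colon B\times\R\to P$ by sending $(b,z)$ to the largest $u$ with $f_u(b)<z$. Then $O_u=p^{-1}(P_{\geq u})=\{z>f_u\}$ is open and contractible. The set $O_u\setminus O_v$ is empty if $u\geq v$. Otherwise it is homotopy equivalent to $\{f_u<f_v\}$, which is $B$ or a component $U$. Thus, for any complex $M$, the sections of $M_{O_v}$ over $O_u$ are $M$ if $u\geq v$ and zero otherwise. The diagrams that are constant on some $P_{\geq u}$ and zero elsewhere generate all diagrams under cones. It follows that $p^*$ is fully faithful. The fibers of $p$ are contractible, so the image of $p^*$ consists of the sheaves that are locally constant on each fiber.

A sheaf in $\Sh_L$ is constructible with respect to the front \cite[Proposition 8.4.1]{KS}. Vertical lines are noncharacteristic for it, and its covectors point down. Hence the generization map from any point to the region immediately below is an isomorphism. A fiber of $p$ is such a region together with its roof, so the sheaf is locally constant on the fibers.

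It remains to decide when $p^*F$ lies in $\Sh_L$. Its nonzero covectors all point down, since this holds for each $M_{O_u}$. There is therefore no condition along smooth sheets. Along a crossing, the condition is that the square of stalks be cocartesian \cite[Section 3]{STZ}, which is (a). Along the auxiliary sheet it is (b). Finally, consider a trivalent vertex or a cusp point. (A cusp edge is locally the product of a cusp with a line.) The cosphere fiber there meets $L$ in one point, whose complement is connected. By involutivity \cite[Theorem 6.5.4]{KS}, the singular support contains all or none of this complement. It does not contain $+dz$, so there is no further condition.
\end{proof}

\subsection{Morse complexes}
A \emph{Morse complex} is a free graded module with basis $e_1,\dots,e_N$, where $|e_i|=\mu_i$, and with a differential of degree $-1$ such that $de_i\in\langle e_1,\dots,e_{i-1}\rangle$. The flag $F_i=\langle e_1,\dots,e_i\rangle$ defines a rank one sheaf on a vertical line. By taking iterated cones, one sees that every rank one sheaf on the line has this form, Zariski locally on $\Spec R$.

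For a pairing $\pi$, let $C_\pi$ be the Morse complex with $de_{E^+}=e_{E^-}$. A sheaf on the line has \emph{type $\pi$} if it is Zariski locally isomorphic to the sheaf of $C_\pi$. The homology of each $F_j/F_i$ is then locally free, and these ranks determine $\pi$. Over a field, every acyclic Morse complex is carried to a unique $C_\pi$ by a triangular change of basis \cite{Barannikov}. The next lemma is standard over a field; compare \cite{CP,Henry,Su}.

\begin{lemma}\label{lem:crossing}
Let $\F$ be a rank one sheaf on $\sigma_k$ whose left slice is identified with a Morse complex $C$.
\begin{enumerate}
\item The coefficient of $e_k$ in $de_{k+1}$ is zero. The right slice is obtained by replacing $F_k$ with $F_{k-1}+\langle e_{k+1}+ze_k\rangle$ for some $z\in R$, and $z=0$ unless $\sigma_k$ has degree zero.
\end{enumerate}
Suppose now that $C=C_\pi$, so that $k\in A$ and $k+1\in B$ for distinct pairs.
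\begin{enumerate}
\setcounter{enumi}{1}
\item If the degree is nonzero, or if $A$ and $B$ are interlaced, the identification can be chosen so that $z=0$. The right slice then has type $s_k\pi$.
\item Otherwise, the right slice has type $\pi$ if and only if $z$ is invertible, and it has type $s_k\pi$ if and only if $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cref{lem:local}, extending $C$ across the crossing amounts to choosing a section of $Q\to Q/\langle e_k\rangle$. Such a section is represented by a homogeneous cycle $e_{k+1}+ze_k$ of $Q$. This proves (1).

Write $A\cup B=\{i_1<i_2<i_3<i_4\}$. In (2) we may assume that the degree is zero, $de_{i_3}=e_{i_1}$ and $de_{i_4}=e_{i_2}$. If $k$ is $i_1$ or $i_3$, use the filtered automorphism
\[
e_{i_2}\mapsto e_{i_2}+ze_{i_1},\qquad e_{i_4}\mapsto e_{i_4}+ze_{i_3}.
\]
If $k=i_2$, use $e_{i_3}\mapsto e_{i_3}+ze_{i_2}$.

For (3), let $(f_i)$ be the basis $(e_i)$ with $e_k$ and $e_{k+1}$ exchanged. Its flag has type $s_k\pi$, in which $A$ and $B$ are interlaced, so $df_{i_3}=f_{i_1}$ and $df_{i_4}=f_{i_2}$. The right slice is obtained by replacing $f_k$ with $f_k+zf_{k+1}$. It has type $s_k\pi$ if $z=0$. If $z$ is invertible, then (2), applied to the flag of $(f_i)$, shows that it has type $\pi$.

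Passing to residue fields, we see that type $\pi$ forces $z$ to be invertible and that type $s_k\pi$ forces $z$ to be nilpotent. The complex $R\xrightarrow{\pm z}R$ is a direct summand of a subquotient of the right slice. This subquotient is $F_{i_3}/F_{i_2-1}$ if $k\in\{i_1,i_3\}$, and $F_{i_2}/F_{i_1-1}$ if $k=i_2$. So if the right slice has type $s_k\pi$, then $R/(z)$ is projective. The ideal $(z)$ is then generated by a nilpotent idempotent, and $z=0$.
\end{proof}

At a cusp, the condition $Q=0$ says that the two cusp strands are paired. Together with \cref{lem:crossing}, this shows that over a field the types of the slices of any $\F\in\M(D)$ form a normal ruling $\rho(\F)$. This way of reading a ruling from a sheaf is also used in \cite{Kilgore}.

\begin{definition}
For a normal ruling $\rho=(\pi_j)$, let $\M(D)^\rho(R)$ consist of the rank one sheaves whose slice at $x_j$ has type $\pi_j$ for every $j$.
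\end{definition}

Over a field these pieces partition $\M(D)$. We identify each of the four decompositions with this one.

\section{Decompositions of augmentation varieties and sheaf moduli}\label{sec:decomp}

Throughout this section we work over a field $\kk$.

\subsection{Ruling and Deodhar decompositions}\label{sec:deodhar}
Let $D$ be nearly plat. It consists of $n$ stacked left cusps, a braid word $\sigma_{k_1}\cdots\sigma_{k_h}$, and $n$ stacked right cusps. Let $C$ be the Morse complex of the pairing $\{1,2\},\dots,\{2n-1,2n\}$. Define $X(D)$ to be the variety of sequences $(F^0,\dots,F^h)$ of complete flags of subcomplexes of $C$ such that:
\begin{itemize}
\item $F^0$ is the standard flag;
\item $F^j$ differs from $F^{j-1}$ exactly in dimension $k_j$;
\item each $F^h_{2i}$ is acyclic.
\end{itemize}
The \emph{Deodhar piece} $X(D)^\rho$ is the locus where each $F^j$ has the type that $\rho$ prescribes.

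A point of $X(D)$ defines a rank one sheaf with stalks $F^j_i$. Every rank one sheaf is isomorphic to one of these, by applying \cref{lem:local} and \cref{lem:crossing}(1) from left to right. The same is true for a tangle of stacked left cusps followed by a braid, with the last condition omitted.

The parameters $z$ of \cref{lem:crossing}(1) are coordinates on $X(D)$. Up to sign, they are the handleslide marks of an A-form Morse complex sequence (MCS). So \cite[Theorem 5.2]{HR} gives $\V(D)\cong X(D)$. Here every right cusp is marked, as in \cite[Section 3.3]{ACHLLW}. Up to sign conventions, the resulting map $\V(D)\to\M(D)$ is the equivalence of \cite{NRSSZ} on objects.

\begin{proposition}\label{prop:ruling}
Let $m\neq1$. The isomorphism $\V(D)\cong X(D)$ carries the ruling piece of $\rho$ to $X(D)^\rho$, which is the preimage of $\M(D)^\rho$.
\end{proposition}

\begin{proof}
The second assertion holds by definition. The ruling piece consists of the A-form MCSs that the bijection of \cite[Theorem 6.1]{HR} sends to SR-form MCSs for $\rho$. That bijection moves, creates and cancels handleslide marks. It therefore changes the complex at $x_j$ only by a triangular change of basis, and preserves its type. In an SR-form MCS for $\rho$, the complex at $x_j$ is $C_{\pi_j}$ up to rescaling the basis \cite[Section 4]{HR}. Hence the ruling piece lies in $X(D)^\rho$. Both families partition the variety, so they are equal.
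\end{proof}

As in \cite[Section 3.4]{ACHLLW}, these pieces descend to dga homotopy classes of augmentations.

\subsection{Sheaf decomposition}\label{sec:filtrations}
Let $m=0$.

\begin{definition}
An ordering $\bE=(E_1,\dots,E_n)$ of the pairs of $\pi$ is \emph{admissible} if the following holds. Whenever $A$ and $B$ are interlaced and $A$ is the lower pair, $A$ precedes $B$ if and only if $|A|\geq|B|$.
\end{definition}

One admissible order is the \emph{standard order}: sort by decreasing $|E|$, and break ties by increasing $E^+$. To see the meaning of admissibility, let $M_E=\kk_{(E^-,E^+]}[|E|]$ be the interval sheaf of $E$. For $E\neq E'$, the complex $\Hom(M_E,M_{E'})$ vanishes unless the pairs are interlaced. It is concentrated in cohomological degree $|E|-|E'|+1$ if $E$ is the lower pair, and in degree $|E|-|E'|$ if $E'$ is. An admissible order therefore satisfies
\begin{equation}\label{eq:ext}
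\operatorname{Ext}^1(M_{E_j},M_{E_i})=0\qquad\text{for }i<j.
\end{equation}

\begin{lemma}\label{lem:order}
Suppose $k\in A$ and $k+1\in B$ with $A\neq B$, and put $e=\mu_{k+1}-\mu_k$. Some order is admissible for both $\pi$ and $s_k\pi$. In any such order, $A$ precedes $B$ if and only if either $e<0$, or $e=0$ and $A,B$ are interlaced in $\pi$.
\end{lemma}

\begin{proof}
Take an admissible order for whichever of $\pi$ and $s_k\pi$ has $A$ and $B$ interlaced. By \eqref{eq:interlace} it is admissible for the other.

Suppose that they are interlaced in $\pi$. If $k$ and $k+1$ are both lower strands or both upper strands, then $A$ is the lower pair and $e=|B|-|A|$. Otherwise $k=A^-$ and $k+1=B^+$, so $B$ is the lower pair and $e=|B|+1-|A|$. In each case $A$ precedes $B$ exactly when $e\leq0$. If they are interlaced in $s_k\pi$, apply the same argument to $s_k\pi$. This exchanges $A$ with $B$ and negates $e$.
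\end{proof}

\begin{definition}
Let $\rho$ be a ruling, not assumed normal, and let $J\subset\R_x$ be an open interval. A \emph{$\rho$-filtration} of $\F$ over $J$ is a finite filtration of $\F|_{J\times\R}$ whose successive cones are the sheaves $\kk_{Z_E}[|E|]$, one for each ruling disk meeting the strip. It is \emph{admissible} if the order of the cones is admissible at each generic $x\in J$. We say that $\F$ has \emph{admissible local $\rho$-filtrations} if such intervals cover $\R_x$.
\end{definition}

For $J=\R$, $\rho$-filtrations are the ruling filtrations of \cite[Section 5.2]{STZ}.

\begin{theorem}\label{thm:filtration}
A sheaf $\F\in\M(D)(\kk)$ has admissible local $\rho$-filtrations if and only if $\rho=\rho(\F)$. In particular, there is exactly one such ruling, and it is normal.
\end{theorem}

\begin{proof}
By \eqref{eq:ext}, an admissible filtration splits on every generic vertical line. So each slice has the type that $\rho$ prescribes, and $\rho=\rho(\F)$.

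Conversely, let $\rho=\rho(\F)$. Near a generic line, $\F$ is the direct sum of the sheaves $\kk_{Z_E}[|E|]$. The same holds near a cusp, because by \cref{lem:local} the sheaf is determined by its slice on the side with more strands. It also holds near a crossing that is not a switch, because by \cref{lem:crossing} we may take $z=0$. In these cases we filter by an order that is admissible on both sides, using \cref{lem:order} at a crossing.

At a switch, identify the left slice with $C_\pi$, so that $z\neq0$. Take an order admissible for $\pi$ and $s_k\pi$. By \cref{lem:order}, the pair $B\ni k+1$ precedes the pair $A\ni k$. Filter $C_\pi$ by the subcomplexes spanned by the first $i$ pairs, and intersect these with the stalks of $\F$. The vector $e_{k+1}+ze_k$ has leading term $ze_k$ for this filtration. Hence the left and right flags induce the same flag on each graded piece. The graded pieces of $\F$ are therefore the sheaves $\kk_{Z_E}[|E|]$, with both paths turning at the switch.
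\end{proof}

\begin{example}\label{ex:trefoil}
Consider the trefoil $\lc1\lc2\,\sigma_1^2\sigma_3\,\rc2\rc1$, with potentials $0,0,1,1$ in the middle. A rank one sheaf has a two-dimensional stalk $V$ in the central region. Its stalks in the adjacent regions below are lines $\ell_0,\ell_1,\ell_2\subset V$. Its stalks in the adjacent regions above are quotients by lines $K_0,K_1$. The only condition is that cyclically consecutive lines in $(\ell_0,\ell_1,\ell_2,K_1,K_0)$ be distinct.

For any ruling, a global ruling filtration is a short exact sequence $0\to\kk_Z\to\F\to\kk_{Z'}\to0$, so it selects a line in $V$. If $Z$ begins at the outer left cusp, this line is $\ell_0$. If $Z$ begins at the inner one, it is $K_0$. In the same way, the right cusps force the line to be $\ell_2$ or $K_1$. Thus, when all five lines are distinct, $\F$ has no global ruling filtration.
\end{example}

\section{Comparing the ruling and weave decompositions}\label{sec:weave}

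Let $m=0$. \Cref{lem:tangles,lem:moves} will also be used for $m>0$, in the form indicated.

\subsection{Standard tangles}
Let $\bE=(E_1,\dots,E_n)$ be any ordering of the pairs of $\pi$. Define $N(\bE)$ to be the tangle of $n$ stacked left cusps, followed by a reduced positive braid taking strands $2i-1$ and $2i$ to $E_i^-$ and $E_i^+$. The choice of reduced word changes $N(\bE)$ only by a Legendrian isotopy. We write $\sim$ for Legendrian isotopy fixing the right end.

\begin{lemma}\label{lem:tangles}
The following hold for all $m$.
\begin{enumerate}
\item Exchanging consecutive pairs $E_i,E_{i+1}$ that are not interlaced changes $N(\bE)$ by an isotopy.
\item Let $k\in A$ and $k+1\in B$ with $A\neq B$. If $A$ precedes $B$, then $N(\bE)\sigma_k\sim N(s_k\bE)$. Otherwise $N(\bE)\sim N(s_k\bE)\sigma_k$.
\item Let $\bE'$ be obtained from $\bE$ by inserting two adjacent strands $\{k,k+1\}$ as the first pair. Then $N(\bE)\lc k\sim N(\bE')$ and $N(\bE')\rc k\sim\lc1\rc1N(\bE)$.
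\end{enumerate}
\end{lemma}

\begin{proof}
We use the Reidemeister II moves $\lc{k+1}\sigma_k\sigma_{k+1}\sim\lc k$ and $\lc k\sigma_{k+1}\sigma_k\sim\lc{k+1}$, and their mirror images.

For (1), choose a reduced word that first sorts the four strands of $E_i$ and $E_{i+1}$ into their final relative order. The rest of the word can be taken the same for both orderings, so we may assume $n=2$. Let $S$ denote two stacked cusps. For nested pairs the two tangles are $S\sigma_2\sigma_1$ and $S\sigma_2\sigma_3$. For disjoint pairs they are $S$ and $S\sigma_2\sigma_1\sigma_3\sigma_2$. The moves above give
\begin{equation}\label{eq:r2}
S\sigma_2\sigma_1\sim\lc1\lc2\sim S\sigma_2\sigma_3,\qquad S\sigma_2\sigma_1\sigma_3\sigma_2\sim S.
\end{equation}

For (2), the strands ending at $k$ and $k+1$ have crossed in $N(\bE)$ exactly when $B$ precedes $A$. If they have not crossed, appending $\sigma_k$ gives a reduced word. If they have, some reduced word ends in $\sigma_k$.

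For (3), choose a word for $N(\bE')$ that first braids the other strands and then raises the two strands of the first pair together. Then $k-1$ Reidemeister II moves give $N(\bE)\lc k$. It follows that $N(\bE')\rc k\sim N(\bE)\lc k\rc k$. Further such moves take the small unknot below all other strands, and from there it slides to the left.
\end{proof}

The admissible orders of $\pi$ are the linear extensions of a partial order in which interlaced pairs are comparable. Any two of them are related by exchanges of consecutive incomparable pairs. By \cref{lem:tangles}(1) they give isotopic tangles.

\begin{definition}
The \emph{standard tangle} $N_\pi$ is $N(\bE)$ for any admissible order $\bE$ of $\pi$.
\end{definition}

\begin{proposition}\label{prop:standard}
Over any ring, every rank one sheaf on $N_\pi$ has type $\pi$ at the right end.
\end{proposition}

\begin{proof}
By (S2) we may use the standard order. Just after the cusps all the stalks $F_{2i}$ vanish, so the slice has type $\{1,2\},\dots,\{2n-1,2n\}$. By \cref{lem:crossing}(2), it suffices to show that the two pairs at each crossing of degree zero are interlaced on its left.

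At such a crossing a strand of $E_i$ rises past a strand of $E_j$, with $i<j$, and the two strands have the same potential. Since $|E_i|\geq|E_j|$, there are two cases. If $|E_i|>|E_j|$, the strands must be $E_i^-$ and $E_j^+$, and on the left $E_j^-<E_i^-<E_j^+<E_i^+$. If $|E_i|=|E_j|$, then $E_i^+$ is below $E_j^+$ at both ends of the reduced braid, and so throughout. The strands must then be $E_i^-$ and $E_j^-$, and on the left $E_i^-<E_j^-<E_i^+<E_j^+$.
\end{proof}

\subsection{The weave of a normal ruling}\label{sec:construction}
Let $\rho=(\pi_0,\dots,\pi_r)$ be a normal ruling of $D=T_1\cdots T_r$, and put
\[
D_j=N_{\pi_j}T_{j+1}\cdots T_r.
\]
Then $D_0=D$ and $D_r$ is empty. We define a weave $W_j$ from $D_{j-1}$ to $D_j$ that is constant on $x\geq x_j$. Write $\pi=\pi_{j-1}$. The isotopies below come from \cref{lem:tangles,lem:order}.
\begin{enumerate}
\item If $T_j$ is a left cusp, $W_j$ is an isotopy. If $T_j$ is a right cusp, $W_j$ is an isotopy followed by a disk move. Here we use that the pair at the cusp is interlaced with no other, so it can be placed first in an admissible order.
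\item If $T_j=\sigma_k$ has negative degree, or is a return of degree zero, $W_j$ is the isotopy $N_\pi\sigma_k\sim N_{s_k\pi}$.
\item If $T_j=\sigma_k$ has positive degree, or is a departure of degree zero, $W_j$ is the isotopy $N_\pi\sigma_k\sim N_{s_k\pi}\sigma_k^2$ followed by the cup move to $N_{s_k\pi}$.
\item If $T_j=\sigma_k$ is a switch, $W_j$ is the isotopy in (3), followed by the trivalent move to $N_{s_k\pi}\sigma_k\sim N_\pi$.
\end{enumerate}
Normality is what allows \cref{lem:order} to be applied in (4). Let $\w_\rho$ be the concatenation of $W_1,\dots,W_r$. Every cup in it has nonnegative degree.

As abstract surfaces, isotopies and cups are products. Each trivalent move attaches the band that resolves a switch into two horizontal arcs. The disk moves cap off the resulting circles, which are the boundaries of the ruling disks. Thus $\w_\rho$ is diffeomorphic to the ruling surface.

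\subsection{Restriction of sheaves}
By \cref{lem:local}, a sheaf on $\sigma_k^2$ consists of the complexes $F_i$ for $i\neq k$, together with $\ell_0,\ell_1,\ell_2\to Q$ such that $\ell_0\oplus\ell_1\simeq Q\simeq\ell_1\oplus\ell_2$. Given the other data, $\ell_2$ is a section of $Q\to Q/\ell_1\simeq\ell_0$. Equivalently, it is the graph of a point $\theta\in\Map(\ell_0,\ell_1)$.

\begin{lemma}\label{lem:moves}
Let $W$ be a single move with top front $D'$. The restriction $\M(W)\to\M(D')$ is:
\begin{enumerate}
\item an equivalence, for an isotopy, a disk move or a cup of positive degree;
\item the closed immersion defined by $\theta=0$, for a cup of degree zero;
\item the open immersion defined by the invertibility of $\theta$, for a trivalent move.
\end{enumerate}
For $m>0$, a rank one sheaf always extends over an isotopy or a disk move. It extends over a cup if and only if $\theta$ is null-homotopic, and over a trivalent move if and only if $\theta$ is invertible.
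\end{lemma}

\begin{proof}
Isotopies are covered by (S2). For the other moves, (S1) reduces us to the strip containing the move, where we apply \cref{lem:local}. The disk move and the unknot have the same diagrams $0\to F_U\to0$.

A trivalent move has the same poset as $\sigma_k^2$. It imposes the one extra condition $\ell_0\oplus\ell_2\simeq Q$, which says that $\theta$ is an isomorphism. For $m=0$, $\theta$ is a map between invertible modules, so this condition is open.

A sheaf on a cup consists of the same data without $\ell_2$, and restriction sets $\ell_2=\ell_0$. The homotopy fiber of restriction is thus the space of paths from $0$ to $\theta$ in $\Map(\ell_0,\ell_1)$. Let $m=0$, and let $e$ be the degree of the cup. Then $\Hom(\ell_0,\ell_1)$ is an invertible module in cohomological degree $e$. For $e>0$ the mapping space is contractible. For $e=0$ it is discrete, and the fiber is the zero scheme of $\theta$.
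\end{proof}

\begin{theorem}\label{thm:weave}
Restriction $\M(\w_\rho)\to\M(D)$ is a locally closed immersion. For every commutative ring $R$, it induces an equivalence
\[
\M(\w_\rho)(R)\simeq\M(D)^\rho(R).
\]
\end{theorem}

\begin{proof}
We claim that $\M(W_j)\to\M(D_{j-1})$ is a locally closed immersion whose image consists of the sheaves of type $\pi_j$ at $x_j$.

It is a locally closed immersion by \cref{lem:moves} and (S1), since $W_j$ has no cup of negative degree. A sheaf on $W_j$ has the same slice at $x_j$ on the top and bottom fronts. By \cref{prop:standard}, applied to $D_j$, this slice has type $\pi_j$. This proves one inclusion. It proves the whole claim unless $T_j$ is a switch or a departure of degree zero, because in all other cases the map is an equivalence.

In the two remaining cases, put $\pi=\pi_{j-1}$ and consider a sheaf on $N_{s_k\pi}\sigma_k^2$. Let $F^0,F^1,F^2$ be its slices before, between and after the last two crossings. By \cref{prop:standard}, $F^0$ has type $s_k\pi$, in which the two pairs at the crossing are interlaced. Work locally on $\Spec R$. By \cref{lem:crossing}(2), we can identify $F^1$ with $C_\pi$ so that $\ell_1=\langle e_k\rangle$ and $\ell_0=\langle e_{k+1}\rangle$. The parameter $z$ of the second crossing is then $\theta$. By \cref{lem:crossing}(3), $F^2$ has type $\pi$ exactly when $\theta$ is invertible, and type $s_k\pi$ exactly when $\theta=0$. By \cref{lem:moves}, these are the conditions for extending over the trivalent move and the cup move, respectively. The claim follows.

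By (S1),
\[
\M(\w_\rho)\simeq\M(W_1)\times_{\M(D_1)}\M(W_2)\times_{\M(D_2)}\dots\times_{\M(D_{r-1})}\M(W_r).
\]
The restriction to $\M(D)$ is therefore a composition of base changes of locally closed immersions, and so it is one. If $\F$ extends over $W_1,\dots,W_{j-1}$, the resulting sheaf on $D_{j-1}$ agrees with $\F$ on $x\geq x_{j-1}$. By the claim, it extends over $W_j$ exactly when $\F$ has type $\pi_j$ at $x_j$. Induction on $j$ identifies the image with $\M(D)^\rho$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
The weave $\w_\rho$ and its topology are described in \cref{sec:construction}. \Cref{thm:weave} gives (1) and identifies the image with $\M(D)^\rho$. Part (2) then follows from \cref{thm:filtration}, and part (3) from \cref{prop:ruling}.
\end{proof}

Framing the sheaves at marked points of $D$ is a base change, so the theorem also holds for framed moduli.

\begin{remark}[Positive braids]\label{rmk:braids}
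Let $\pi$ pair $i$ with $n+i$, with all pairs of degree zero. After $\Delta$ is absorbed into the right cusps as in \cite[Section 2.3]{ACHLLW}, the $(-1)$-closure of $\beta\Delta$ has the front $N_\pi\,\beta\,\rc n\cdots\rc1$. Along $\beta$, pairings are permutations, and the type of a slice is the relative position of two flags in $\kk^n$. Normal rulings are thus the distinguished sequences for $w_0$.

The upper strands do not cross along $\beta$, so the standard order is constant there. It is the order of the filtration used in \cite[Section 3.5]{ACHLLW}, which is therefore admissible. Moreover, $N_{\pi_j}$ is $N_\pi$ followed by a reduced word for the permutation $\pi_j$. Hence $\w_\rho$ is the right simplifying weave of $\rho$, followed by $n$ disk moves. In this case \cref{thm:main} recovers the agreement of decompositions in \cite[Theorem 1.1]{ACHLLW}.
\end{remark}

\begin{remark}[Point counts]
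By \cref{lem:local}, restriction to the bottom of a move has fiber $B\mathbb G_m$ for a disk, $\mathbb G_m$ for a trivalent move, and $B^e\mathbb G_a$ for a cup of degree $e\geq0$. Suppose $\rho$ has $s$ switches and $n$ disks, and let $c=\sum(-1)^e$, summed over the cups. Following the writhe through the weave gives $tb=s-n+2c$. So the homotopy cardinality of $\M(D)^\rho(\mathbb F_q)$ is
\[
(q-1)^{s-n}q^c=q^{tb/2}(q^{1/2}-q^{-1/2})^{s-n}.
\]
The sum over $\rho$ agrees with the count of \cite{NRSS}.
\end{remark}

\section{Periodic gradings}\label{sec:periodic}

Now let $m>0$ and work over a field $\kk$. Admissible orders are no longer defined, so we allow the order to change along the weave.

\subsection{Weaves with prescribed image}
Call a sheaf on $N(\bE)$ \emph{split} if it is the direct sum of the sheaves $\kk_{Z_E}[|E|]$ on the half-disks bounded by the components of the tangle. The next lemma replaces \cref{prop:standard}. Its dimension count is a form of Miyata's splitting criterion \cite{Miyata}.

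\begin{lemma}\label{lem:split}
Let $\bE$ be any ordering of $\pi$. A rank one sheaf on $N(\bE)$ whose right slice has type $\pi$ is split.
\end{lemma}

\begin{proof}
As in \cref{sec:deodhar}, the sheaf is given by flags $F^0,\dots,F^h$ in one complex $C$. Put $C_i=F^0_{2i}$, and filter $C$ and its subquotients by $F^h$. The braid is reduced, so its permutation is the relative position of $F^0$ and $F^h$. Hence $C_i/C_{i-1}$ is the two-dimensional acyclic complex with jumps at $E_i^-$ and $E_i^+$. By hypothesis, $C$ is isomorphic as a filtered complex to $Y=\bigoplus_iC_i/C_{i-1}$.

Let $H(-)$ be the finite-dimensional space of filtered chain maps from $Y$. The exact sequences $0\to H(C_{i-1})\to H(C_i)\to H(C_i/C_{i-1})$ give
\[
\dim H(C)\leq\sum_i\dim H(C_i/C_{i-1})=\dim H(Y).
\]
Equality holds because $C\cong Y$. So each map $H(C_i)\to H(C_i/C_{i-1})$ is onto, and each projection $C_i\to C_i/C_{i-1}$ has a filtered section. These sections give a basis of $C$ with $dv_{E^+}=v_{E^-}$ that is adapted to both $F^0$ and $F^h$. A sequence of flags along a reduced word is determined by its two ends. Therefore every $F^j$ is the corresponding coordinate flag, and the sheaf is split.
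\end{proof}

\begin{lemma}\label{lem:reorder}
For any orderings $\bE$ and $\bE'$ of $\pi$, there is a weave from $N(\bE)$ to $N(\bE')$, made of isotopies and cups and constant near the right end, over which the split sheaf extends.
\end{lemma}

\begin{proof}
By \cref{lem:tangles}(1) and its proof, it suffices to exchange two interlaced pairs when $n=2$. The two tangles are $S\sigma_2$ and $S\sigma_2\sigma_1\sigma_3$. By \eqref{eq:r2}, one cup suffices in each direction:
\[
S\sigma_2\sigma_1\sigma_3\sim S\sigma_2\sigma_3^2\to S\sigma_2,
\qquad
S\sigma_2\sim S\sigma_2\sigma_1\sigma_3\sigma_2^2\to S\sigma_2\sigma_1\sigma_3.
\]
Each cup involves two different components. So each component, taken alone, moves by a Legendrian isotopy, and its sheaf extends by (S2). Take the direct sum of these extensions.
\end{proof}

Define $\w'_\rho$ as in \cref{sec:construction}, with $N_{\pi_j}$ replaced by $N(\bE)$ for an ordering of $\pi_j$ that is chosen inductively. Cusps are treated as before, by \cref{lem:tangles}(1) and (3). At a crossing $\sigma_k$ with $k\in A$ and $k+1\in B$, first apply \cref{lem:reorder}. At a return, make $A$ precede $B$ and use the isotopy $N(\bE)\sigma_k\sim N(s_k\bE)$. Otherwise make $B$ precede $A$, so that $N(\bE)\sigma_k\sim N(s_k\bE)\sigma_k^2$. Then use a cup at a departure and a trivalent move at a switch. As before, $\w'_\rho$ is diffeomorphic to the ruling surface.

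\begin{theorem}\label{thm:periodic}
A sheaf $\F\in\M(D)(\kk)$ extends to a rank one sheaf on $\w'_\rho$ if and only if $\rho(\F)=\rho$.
\end{theorem}

\begin{proof}
Let $W_j$ be the $j$-th step of $\w'_\rho$. It suffices to prove two statements.
\begin{enumerate}
\item[(i)] A sheaf on the top of $W_j$ with types $\pi_{j-1}$ at $x_{j-1}$ and $\pi_j$ at $x_j$ extends over $W_j$.
\item[(ii)] If a sheaf on $W_j$ has type $\pi_j$ at $x_j$, then its top has type $\pi_{j-1}$ at $x_{j-1}$.
\end{enumerate}
Indeed, (i) gives the ``if'' direction by induction on $j$. Statement (ii) gives the converse by descending induction from the empty pairing $\pi_r$. At a cusp both statements follow from \cref{lem:local,lem:moves}. So let $T_j=\sigma_k$, and put $\pi=\pi_{j-1}$.

For (i), the sheaf on $N(\bE)$ is split by \cref{lem:split}, so it extends over the reordering. At a return nothing more is needed. Otherwise, use the notation $F^0,F^1,F^2$ from the proof of \cref{thm:weave}. By \cref{lem:split}, $F^0$ has type $s_k\pi$. If the crossing has nonzero degree, then $\theta$ is null-homotopic for degree reasons. If it has degree zero, the argument of that proof gives $\theta=0$ at a departure and $\theta\neq0$ at a switch. Now apply \cref{lem:moves}.

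For (ii), the reordering does not change the slice at $x_{j-1}$, so we may start below it. At a return, \cref{lem:split} applied to $N(\bE)\sigma_k=N(s_k\bE)$ gives the result. At a departure, the cup gives $F^0\simeq F^2$, which has type $s_k\pi$. At a switch, the bottom tangle is $N(s_k\bE)\sigma_k=N(\bE)$, and its last two slices are $F^0$ and $F^2$. So \cref{lem:split} again shows that $F^0$ has type $s_k\pi$. In both cases $A$ and $B$ are interlaced in $s_k\pi$. By \cref{lem:crossing}(2), the slice $F^1$ at $x_{j-1}$ has type $\pi$.
\end{proof}

For $m\neq1$ and a nearly plat front, \cref{prop:ruling} identifies the image of $\M(\w'_\rho)$ with the Henry--Rutherford piece.

\subsection{An obstruction to immersions}
Let $D=S\sigma_2^2\rc3\rc1$, with any Maslov potential. This Hopf link consists of two unknots whose disks overlap in a bigon. Let $\E_1$ and $\E_2$ be the rank one sheaves on the lower and upper disks. The sum $\E_1\oplus\E_2$ lies in the piece of the ruling with no switches.

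\begin{proposition}\label{prop:sharp}
Let $m>0$. There is no filling $\Sigma$ of $D$ with a rank one sheaf $\G$ that restricts to $\E_1\oplus\E_2$ and for which restriction is an equivalence on spaces of automorphisms.
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ and $\G$ exist. By (S2) we may assume that $\Sigma$ has a generic front, so that $\G$ is constructible. The higher homotopy groups of the space of automorphisms are the negative cohomology groups of $\Hom(\G,\G)$. By periodicity, restriction is therefore a quasi-isomorphism on the whole endomorphism complex.

In particular the two projections of $\E_1\oplus\E_2$ lift. Thus $\G=\G_1\oplus\G_2$, where $\G_i$ restricts to $\E_i$, and
\begin{equation}\label{eq:homs}
\Hom(\G_i,\G_j)\xrightarrow{\ \sim\ }\Hom(\E_i,\E_j)\qquad\text{for all }i,j.
\end{equation}
Since $\G$ has rank one, the singular supports of $\G_1$ and $\G_2$ are disjoint at infinity. Hence $\mathcal Hom(\G_1,\G_2)\simeq\G_1^\vee\otimes\G_2$ by \cite[Proposition 5.4.14]{KS}.

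The sheaves are constant in $t$ for $t\geq0$ and have compact support over $t\leq0$. So the fiber of \eqref{eq:homs} for $(i,j)=(1,2)$ is $\Gamma_c(\R^3,\G_1^\vee\otimes\G_2)$, which must vanish. By Verdier duality, its dual is $\Hom(\G_2,\G_1)[3]$. Applying \eqref{eq:homs} again, we obtain $\Hom(\E_2,\E_1)=0$.

But the bigon is closed in the upper disk and open in the lower one. This gives a map from $\E_2$ to a shift of $\E_1$ that is nonzero on stalks, a contradiction.
\end{proof}

\end{document}
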